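# Smallest arithmetic hyperbolic orbifolds of odd dimension: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

## 1. Results

Throughout, $n=2r-1\ge5$ and $\delta=r-\frac12$. An *orbifold* means an orientable arithmetic hyperbolic $n$-orbifold. Let $k_0=\mathbb Q(\sqrt5)$, and let $\ell_0\supset k_0$ be the quartic field defined by $x^4-x^3+2x-1$. Put

$$V_0=\frac{5^{r\delta}\,11^{\delta}\,(r-1)!}{2^{2r-1}\pi^r}\,L_{\ell_0|k_0}(r)\prod_{i=1}^{r-1}\frac{(2i-1)!^2}{(2\pi)^{4i}}\zeta_{k_0}(2i),$$

$$V_1=2^{2-r}\prod_{i=1}^{r-1}\frac{(2i-1)!}{(2\pi)^{2i}}\zeta(2i)\times\begin{cases}\zeta(r)&r\equiv1\pmod 4,\\ \frac16(2^r-1)(2^{r-1}-1)\,\zeta(r)&r\equiv3\pmod 4,\\ \frac12\,3^{\delta}L_{\mathbb Q(\sqrt{-3})|\mathbb Q}(r)&r\text{ even}.\end{cases}$$

Belolipetsky and Emery [BE], refining Emery's thesis [E], state that there is a unique smallest compact orbifold, of volume $V_0$, and a unique smallest non-compact one, of volume $V_1$. I know of no other proof.

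Their argument identifies "compact" with "defined over a field other than $\mathbb Q$" ([BE, §2.3]; also [B, §2]). This is incorrect, since there are compact orbifolds defined over $\mathbb Q$. What their argument addresses is Theorems 1 and 2 below, and we give a simpler proof of both.

**Theorem 1.** *Among orbifolds defined over a field $k\ne\mathbb Q$ there is a unique one of smallest volume. It is compact, is defined over $k_0$, and has volume $V_0$.*

**Theorem 2.** *There is a unique non-compact orbifold of smallest volume. Its volume is $V_1$.*

We then decide exactly when the compact statement of [BE] holds as printed. This result appears to be new.

**Theorem 3.**

(a) *For $n=5,7,9,11$, the orbifold of Theorem 1 is the unique smallest compact orbifold.*

(b) *For every odd $n\ge13$ there is a compact orbifold defined over $\mathbb Q$ of volume less than $\frac25V_0$. So Theorem 1 of [BE], read literally, is false in these dimensions.*

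For $n\ge13$ we determine the true compact minimum up to a factor $e^{O(n)}$, but we do not identify the minimizer. The comparison of compact and non-compact volumes in [BE, Theorem 3] remains true (§7.3).

**What is simpler.** Like [BE], we start from Prasad's volume formula. The difficulty is to control the index of a principal arithmetic group in its normalizer. In [BE] this index is bounded through the class group and units of an extension $\ell/k$. That leads to Brauer–Siegel and regulator estimates, and to repeated searches through number fields of degree up to 10, separately for $r$ odd and $r$ even. We make three changes.

1. We factor $\mathrm{Spin}\to\mathrm{PSO}$ into two double covers. The multiplier and the spinor norm then bound the index using only the class group of $k$. The bound is the same for both parities of $r$, and the minimizers attain it.
2. We control that class group by applying discriminant bounds to a class field, an idea used by Masley [Ma] and Chinburg–Friedman [CF]. The same lemma disposes of triality.
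3. We describe the minimizers by maximal lattices. One approximation argument gives both the exact index and uniqueness. It replaces the unit, cocycle and idèle computations of [BE, §§5–6].

No result of [BE] is used. Nor is Hild's geometric theorem, to which [BE] refers for the non-compact cases $n=5,7$. Beyond the quoted discriminant bounds, every numerical step can be checked with a pocket calculator. Sections 2–6 prove Theorems 1 and 2, and §7 is needed only for the correction.

## 2. Standard tools

### 2.1. The groups

An arithmetic lattice $\Gamma\subset\mathrm{SO}(n,1)^\circ$ comes from a simply connected group $G$ over a totally real field $k$. Here $G(k_{v_0})=\mathrm{Spin}(n,1)$ at one real place, and $G$ is compact at the others. Let $d$ and $D$ be the degree and discriminant of $k$, let $Z$ be the centre of $G$, and put $\bar G=G/Z$.

We have $\mathrm{SO}(n,1)=\mathrm{SO}(n,1)^\circ\times\{\pm1\}$, and real similitudes of signature $(n,1)$ have positive multiplier. So $\bar G(k_{v_0})=\mathrm{SO}(n,1)^\circ$, and $\bar G(k\otimes\mathbb R)$ is connected.

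By [BP, 1.2 and 1.4], there is a coherent family $P=(P_v)$ of parahoric subgroups $P_v\subset G(k_v)$, indexed by the finite places, such that $\Gamma$ lies in the lattice
$$\Gamma_P=\{\gamma\in\bar G(k):\gamma\text{ normalizes every }P_v\}.$$
It therefore suffices to consider the groups $\Gamma_P$. Let $\Lambda_P\subset\Gamma_P$ be the image of $G(k)\cap\prod P_v$.

There are two kinds of $G$ [T1].

* *Classical.* $G=\mathrm{Spin}(h)$ for a skew-hermitian form $h$ of rank $r$ over a quaternion algebra $B/k$. The algebra $B$ splits at the real places and wherever $G$ is quasi-split. If $B$ is split, then $G=\mathrm{Spin}(f)$ for a quadratic form $f$ in $2r$ variables. Let $\Delta$ be the discriminant, equal to $(-1)^r\det f$ in the split case. Then $(-1)^r\Delta$ is negative at $v_0$ and positive at the other real places. Put $\ell=k(\sqrt\Delta)$, with character $\chi$.
* *Trialitarian.* Here $r=4$, and the Galois action on the Dynkin diagram defines a cubic extension $\ell/k$. The field $\ell$ has exactly one complex place, because $\mathrm{Spin}(7,1)$ is an outer form and $\mathrm{Spin}(8)$ is inner.

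By Godement's criterion, the quotient is non-compact exactly when $G$ is $k$-isotropic. Isotropy forces $k=\mathbb Q$. It excludes triality, since the only circled vertex in the Tits index of $\mathrm{Spin}(7,1)$ is an end vertex. It also excludes a division algebra $B$, since an isotropic vector of $h$ would give a totally isotropic real plane in signature $(n,1)$. With Meyer's theorem we get:

$$\text{the quotient is non-compact}\iff k=\mathbb Q\text{ and }G=\mathrm{Spin}(f).\tag{1}$$

### 2.2. Prasad's formula

Write $\operatorname{vol}\Gamma$ for the volume of $\mathbb H^n/\Gamma$, and put
$$s_n=\operatorname{vol}(S^n)=\frac{2\pi^r}{(r-1)!},\qquad C_r=\frac{(r-1)!}{(2\pi)^r}\prod_{i=1}^{r-1}\frac{(2i-1)!}{(2\pi)^{2i}}.$$
Let $N=\prod N_v$ be the norm of the relative discriminant of $\ell/k$, and let $q=q_v$ be the order of the residue field at $v$. By [P, Theorem 3.7],

$$\operatorname{vol}\Lambda_P=|Z(k)|\,s_n\,D^{r\delta}N^\delta C_r^{\,d}\prod_v e_v,\qquad e_v=\frac{q^{(\dim M_v+\dim\mathcal M_v)/2}}{|M_v(\mathbb F_q)|}.\tag{2}$$

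The factor $|Z(k)|s_n$ converts Prasad's measure, which gives $\mathrm{Spin}(n+1)$ mass 1, to hyperbolic volume. We have $|Z(k)|=2$ in the classical case and $|Z(k)|=1$ for triality. The group $M_v$ is the reductive quotient of $P_v$, and $\mathcal M_v$ is its counterpart for the quasi-split inner form. In the classical case $\mathcal M_v$ has type $D_r$ if $v$ is unramified in $\ell$, and type $B_{r-1}$ otherwise.

Call $v$ *good* if $P_v$ is hyperspecial, or if $v$ ramifies in $\ell$, $G$ is quasi-split at $v$ and $P_v$ is special. Otherwise call $v$ *bad*. By [P, Proposition 2.10],

$$e_v>1\ \text{ for all }v,\qquad e_v\ge \frac{q^{r_v+1}}{q+1}\ \text{ for bad }v.\tag{3}$$

Here $r_v\ge2$ is the rank of $G$ over the maximal unramified extension of $k_v$. It equals $r$ if $v$ is unramified in $\ell$, and $r-1$ in the ramified classical case.

At a good place of a classical group,
$$e_v=e_v^\circ:=(1-\chi(v)q^{-r})^{-1}\prod_{i=1}^{r-1}(1-q^{-2i})^{-1}.$$
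Passing to a smaller parahoric multiplies $e_v$ by the index, which is at least 3.

### 2.3. Two facts from Bruhat–Tits theory

See [T2, §3.8], [BT] and [GHY]. A lattice is *maximal* for $f$ if it is maximal among the lattices on which $f$ is integral. Self-duality refers to the pairing $f(x+y)-f(x)-f(y)$.

**(H)** A hyperspecial $P_v$ is the group of $\mathcal O_v$-points of a semisimple $\mathcal O_v$-model of $G$. Its normalizer in the $k_v$-points of any central quotient of $G$ is the group of $\mathcal O_v$-points of the corresponding quotient model.

**(L)** Let $G=\mathrm{Spin}(f)$ over $k_v$. A special $P_v$ is the stabilizer of a lattice $L_v$ that is maximal for some multiple $c_vf$. The similitudes normalizing $P_v$ are those preserving $L_v$ up to a scalar. The hyperspecial subgroups correspond to the self-dual lattices. If $v$ is not inert in $\ell$, every maximal lattice has a special stabilizer.

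(The vertex in (L) is the chain $L_v\supset L_v'\supset\varpi L_v$, where $L'_v/\varpi L_v$ is the radical of the reduced quadratic form. This radical has dimension at most $2<r$, so no similitude exchanges the two steps of the chain.)

Suppose $\gamma L_v=aL_v$. Comparing the ideals generated by the values of $f$ shows that the multiplier of $\gamma$ has valuation $2v(a)$. Hence *a similitude normalizing a special parahoric has a multiplier of even valuation.*

### 2.4. Discriminant bounds

For a number field $F$ of degree $m$, let $D_F$ be the absolute value of its discriminant and put $\rho_F=D_F^{1/m}$. We use five rounded entries from Odlyzko's unconditional bounds [Od, Mr]:

* if $m\ge6,\ 10,\ 60$, then $\rho_F>4.5,\ 6.52,\ 14$ respectively;
* if $F$ is totally real and $m\ge4,\ 5$, then $\rho_F>5,\ 6.5$ respectively.

We also use the classical facts that cubic fields have $D_F\ge23$, and that the two smallest totally real cubic discriminants are 49 and 81.

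## 3. Two lemmas on number fields

Let $F$ have degree $m$, with $m_1\ge1$ real and $m_2$ complex places. Let $g_F$ be the order of the 2-torsion subgroup of its narrow class group.

**Lemma 4.** *Exactly $2^{m_2}g_F$ classes in $F^\times/F^{\times2}$ are totally positive and have even valuation at every finite place.*

*Proof.* Let $F^+$ and $U^+$ be the groups of totally positive elements and units. Let $X\subset F^+$ consist of the $x$ such that $(x)=\mathfrak a^2$ for some fractional ideal $\mathfrak a$. The map $x\mapsto[\mathfrak a]$ sends $X/(F^+)^2$ onto the 2-torsion of the narrow class group. Its kernel is $U^+/(U^+)^2$, of order $2^{m_1+m_2-1}$. Now divide by $[F^{\times2}:(F^+)^2]=2^{m_1-1}$. ∎

By class field theory, $F$ has an extension of degree $g_F$ unramified at all finite places. That extension has the same root discriminant as $F$. Therefore

$$\rho_F\le4.5,\ 6.52,\ 14\quad\Longrightarrow\quad mg_F<6,\ 10,\ 60\quad\text{respectively}.\tag{4}$$

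**Lemma 5.** *If $m\ge2$, $0<\beta\le6.52$ and $D_F\le\frac13\beta^mg_F^{2/7}$, then $\rho_F<\beta$.*

*Proof.* Every ideal class contains an integral ideal of norm at most $M=(4/\pi)^{m_2}2^{1-m}\sqrt{D_F}$, by Minkowski's bound and $m!/m^m\le2^{1-m}$. So the class number satisfies $h_F\le M^2\zeta_F(2)\le2^mM^2$. This gives $g_F\le2^{m_1-1}h_F\le2D_F$.

The hypothesis now yields $D_F^{5/7}<\beta^m$, so $\rho_F<6.52^{7/5}<14$. By (4), $g_F<30$, and hence $g_F^{2/7}<3$. Apply the hypothesis again. ∎

## 4. The basic inequality

Let $G$ be classical and put $g=g_k$. Define
$$i_v=\begin{cases}1&\text{if }P_v\text{ is hyperspecial},\\ 2&\text{if }B\text{ splits at }v\text{ and }P_v\text{ is special but not hyperspecial},\\ 4&\text{otherwise.}\end{cases}$$

**Proposition 6.** $[\Gamma_P:\Lambda_P]\le g^2\prod_v i_v$.

*Proof.* Consider the double covers $G\to G'\to\bar G$, where $G'=\mathrm{SO}(h)$. Their connecting homomorphisms are the multiplier and the spinor norm:
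$$\mu:\bar G(k)\to k^\times/k^{\times2},\qquad\theta:G'(k)\to k^\times/k^{\times2}.$$
The values of $\mu$ are totally positive, because $\bar G(k\otimes\mathbb R)$ is connected.

Put $\Gamma'=\Gamma_P\cap\ker\mu$. Each element of $\Gamma'$ has exactly one lift to $G'(k)$ lying in $\mathrm{SO}(n,1)^\circ$. Applying $\theta$ to this lift gives a homomorphism on $\Gamma'$ with totally positive values and kernel $\Lambda_P$. Thus
$$[\Gamma_P:\Lambda_P]=|\mu(\Gamma_P)|\cdot|\theta(\Gamma')|.$$

If $i_v=1$, then by (H) both maps factor at $v$ through $H^1_{\rm fppf}(\mathcal O_v,\mu_2)=\mathcal O_v^\times/\mathcal O_v^{\times2}$. So both have even valuation at $v$. If $i_v=2$, then $\mu$ has even valuation at $v$, by (L).

By Lemma 4, at most $2^tg$ totally positive square classes have even valuation outside a given set of $t$ places. Apply this to each of the two images. ∎

Combining this with (2) gives

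$$\operatorname{vol}\Gamma_P\ \ge\ 2s_n\,D^{r\delta}C_r^{\,d}\,g^{-2}\,W,\qquad W=\prod_vw_v,\quad w_v=N_v^\delta e_v/i_v.\tag{5}$$

Put $\nu_v=N_v^\delta/2$ if $v$ ramifies in $\ell$, and $\nu_v=1$ otherwise. At a ramified place $N_v\ge q$, and $N_v\ge q^2$ if $q$ is even. In particular $N_v\ge3$ there. From (3) we obtain

$$w_v>\nu_v\ge1\ \text{ for all }v,\qquad \frac{w_v}{\nu_v}\ge\frac{q^r}{2(q+1)}\ge\frac43\ \text{ for bad }v.\tag{6}$$

## 5. The minimizers

Consider the following data.

| case | $k$ | $\Delta$ | $\mathfrak p$ |
|---|---|---|---|
| compact | $k_0$ | $3-2\sqrt5$ | $(\Delta)$, of norm 11 |
| non-compact, $r$ even | $\mathbb Q$ | $-3$ | $3$ |
| non-compact, $r$ odd | $\mathbb Q$ | $1$ | $2$ |

In each row $k$ has narrow class number one, and $v_0$ is the unique place where $(-1)^r\Delta<0$. Since $\Delta\equiv1\pmod4$, no finite place other than $\mathfrak p$ ramifies in $\ell$.

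In the first row $\ell=\ell_0$. Indeed, with $\omega=(1+\sqrt5)/2$, the polynomial $x^4-x^3+2x-1$ has the factor $x^2-\omega x+\omega$, whose discriminant is $\omega^2\Delta$.

Call $\Gamma_P$ a *model* for a row if $G=\mathrm{Spin}(f)$ has the given $k$ and $\Delta$, the subgroup $P_{\mathfrak p}$ is special, and all other $P_v$ are hyperspecial.

We need one local computation. Suppose that $f$ over $\mathbb Q_p$ has $\Delta=1$ and is not split. The maximal parahorics then have reductive quotients isogenous to $\mathrm{SO}^-_{2a}\times\mathrm{SO}^-_{2r-2a}$, with $1\le a\le r-1$. The special ones are those with $a=1$ or $r-1$ [T2, §4.3]. The orders of these finite groups give, in terms of the Gaussian binomial coefficient,
$$\frac{e_p}{e_p^\circ}=\binom ra_{p^2}\frac{(p^a-1)(p^{r-a}-1)}{p^r+1}.$$
For $2\le a\le r-2$ this is at least $p^2$ times its value at $a=1$. Allowing also for non-maximal parahorics, we get

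$$\frac{e_p}{e_p^\circ}=\lambda(p):=\frac{(p^r-1)(p^{r-1}-1)}{p+1}\ \text{ if }P_p\text{ is special},\qquad \frac{e_p}{e_p^\circ}\ge3\lambda(p)\ \text{ otherwise}.\tag{7}$$

**Proposition 7.** *Each row has a model, and its orbifold is unique up to isometry. Its volume is $V_0$ in the first row and $V_1$ in the others.*

*Proof. The form.* Given a model, scale $f$ to have signature $(n,1)$ at $v_0$ and to be positive definite at any other real place. Take $c_v$ and $L_v$ as in (L), with $c_v=1$ and $L_v=\mathcal O_v^{2r}$ for almost all $v$. Multiply $f$ by a totally positive element having the same valuations as the $c_v$. The $L_v$ are then the completions of a maximal lattice $L$, self-dual away from $\mathfrak p$.

Consequently, at each finite $v\ne\mathfrak p$, the form $f$ is the sum of $r-1$ hyperbolic planes and the norm form of $k_v[x]/(x^2-\Delta)$. Hilbert reciprocity determines its Hasse invariant at $\mathfrak p$. Exactly one global form has these local invariants [OM, 66:4 and 72:1]. Conversely, by (L), any maximal lattice for this form defines a model.

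The anisotropic kernel of $f$ at $\mathfrak p$ is a ramified binary form in the first two rows. In the third row, the real Clifford invariant is trivial exactly when $8$ divides the signature $2r-2$. So the kernel is zero if $r\equiv1\pmod 4$, and is the quaternion norm form if $r\equiv3\pmod 4$.

*Local spinor norms.* The lattice $L_v$ is the orthogonal sum of hyperbolic planes and the unique maximal lattice of the anisotropic kernel. All maximal lattices are locally isometric [OM, §91]. A hyperbolic plane supplies a reflection in $\mathrm O(L_v)$, and shows that $\theta(\mathrm{SO}(L_v))$ contains all units.

If the kernel at $\mathfrak p$ is nonzero, it represents elements of both even and odd valuation, and all its reflections preserve $L_{\mathfrak p}$. In that case $\theta(\mathrm{SO}(L_{\mathfrak p}))$ contains every square class.

*Approximation.* Every totally positive $t\in k$ is a spinor norm from $\mathrm{SO}(f)(k)$ [OM, 101:8]. Strong approximation for $\mathrm{Spin}(f)$ therefore gives the following.

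> (A) If $(\gamma_v)$ is a finite adèle of $\mathrm{SO}(f)$ with $\theta(\gamma_v)=t$ for all $v$, then some $\gamma\in\mathrm{SO}(f)(k)$ has $\theta(\gamma)=t$ and $\gamma L_v=\gamma_vL_v$ for all $v$.

*Uniqueness.* Let $L'$ be another maximal lattice, and write $L'_v=\gamma_vL_v$ with $(\gamma_v)$ an adèle of $\mathrm{SO}(f)$. Choose a totally positive $t$ with $v(t)\equiv v(\theta(\gamma_v))\pmod2$ for all $v$. Adjust each $\gamma_v$ by an element of $\mathrm{SO}(L_v)$ so that $\theta(\gamma_v)=t$. By (A), $L'$ is isometric to $L$. So the orbifold is unique.

*Volume.* If the kernel at $\mathfrak p$ is zero, Proposition 6 gives $\Gamma_P=\Lambda_P$. Otherwise it gives $[\Gamma_P:\Lambda_P]\le2$. In that case apply (A) with $t$ a totally positive generator of $\mathfrak p$ and with $\gamma_v\in\mathrm{SO}(L_v)$. We obtain an element of $\Gamma'$ with spinor norm $t\ne1$, so the index is exactly 2.

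Thus (5) is an equality for every model. Substituting $e_v^\circ$ and (7) gives $V_0$ and $V_1$. ∎

We record the sizes of these volumes. Let $E_0$ and $E_1$ denote $\prod_v e_v^\circ$ for the compact and non-compact models. Then

$$V_0=s_nC_rT_rE_0,\quad T_r:=5^{r\delta}11^\delta C_r,\qquad\qquad V_1=2s_nC_rW_1,$$

where $W_1$ equals $E_1$, $\frac12\lambda(2)E_1$ or $\frac123^\delta E_1$ according as $r\equiv1$, $r\equiv3\pmod 4$ or $r$ is even.

We have $\zeta_{k_0}(2)=2\pi^4/(75\sqrt5)<1.162$. Proper ideals of $k_0$ have norm at least 4, so $\zeta_{k_0}(s)<1+0.162\cdot4^{2-s}$ for $s\ge2$. Also $\prod_{i\ge1}\zeta(2i)<1.83$. Bounding each $L$-value by $\zeta_k(3)$, we get

$$1<E_0<\tfrac54,\qquad E_1<2.2,\qquad W_1<0.41\cdot4^\delta.\tag{8}$$

## 6. Proofs of Theorems 1 and 2

By Proposition 7, it suffices to show that a competing $\Gamma_P$ of volume at most $V_1$, respectively $V_0$, is a model.

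### 6.1. The non-compact case

By (1), $k=\mathbb Q$ and $G=\mathrm{Spin}(f)$. If $\operatorname{vol}\Gamma_P\le V_1$, then (5) and (8) give $W\le W_1<4^\delta/2$. By (6), no prime has $N_p\ge4$. So $\Delta$ is $1$ or $-3$, and its sign shows that it is the value in the table.

Suppose $r\not\equiv3\pmod4$. Then $r\ge4$ and $W_1=E_1\prod\nu_p$. A bad prime would have $w_p/\nu_p\ge8/3>E_1$. So all primes are good, and $\Gamma_P$ is a model.

Suppose $r\equiv3\pmod4$. By reciprocity, $f$ is non-split at some prime $p$. By (7), $w_p\ge\frac12\lambda(p)e_p^\circ$, with equality only if $P_p$ is special. For $p\ge3$ we have $\lambda(p)>3\lambda(2)$, which would give $W>W_1$. Hence $p=2$.

A bad odd prime would contribute a further factor of at least $27/8>E_1$, so there is none. Now $W\ge W_1$, with equality only if $P_2$ is special. So $\Gamma_P$ is a model, and Theorem 2 is proved. ∎

### 6.2. Classical groups over $k\ne\mathbb Q$

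First, $C_r>6.52^{-r\delta}$. For $r=3$ this says $(2\pi)^9/12<6.52^{7.5}$, which holds. The induction step follows from $C_{r+1}/C_r=r(2r-1)!/(2\pi)^{2r+1}$, since $r\delta$ increases by $2r+\frac12$.

Suppose $d\ge2$ and $\operatorname{vol}\Gamma_P\le V_0$. Put $y=D/(5\cdot6.52^{d-2})$. Then (5) and (8) give

$$y^{r\delta}\,W<\tfrac58\,g^2\,11^\delta.\tag{9}$$

**Step 1: $D\in\{5,8,12,49\}$.** Since $W>1$ and $r\ge3$, inequality (9) implies
$$D<11.2\cdot6.52^{d-2}g^{4/15}.$$
Lemma 5 gives $\rho_k<6.52$, so $dg<10$ by (4). Recall that $g$ is a power of 2.

* If $d\ge5$, then $g=1$ and $d\le9$. So $D<6.5^d$, which is impossible.
* If $d=4$, then $g\le2$. So $D<574<5^4$, which is impossible.
* If $d=3$, then $g\le2$ and $D<88<4.5^3$. By (4), $g=1$. So $D<74$, that is, $D=49$.
* If $d=2$, then $g\le4$ and $D<17$. The discriminants $5,8,12,13$ have $g=1,1,2,1$, and $13$ violates the displayed bound.

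**Step 2: $D=5$.** Suppose $D$ is $8$, $12$ or $49$. Then $\ell/k$ ramifies at some finite place $v$. Indeed, the only quadratic extension of these fields unramified at all finite places is $\mathbb Q(\sqrt3,\sqrt{-1})/\mathbb Q(\sqrt3)$, whereas $\Delta$ takes both signs.

So $W>N_v^\delta/2$. Since $y>1$, inequality (9) gives
$$y^3N_v/11<(\tfrac54g^2)^{2/5}.$$
We have $N_v\ge3$. For $D=49$ we have $N_v\ge7$, because $2,3,5$ are inert. For $D=8,12,49$ the left side therefore exceeds $1.11,\ 3.7,\ 2.1$ respectively, while the right side is less than $1.1,\ 2,\ 1.1$. This is a contradiction.

**Step 3: $\Gamma_P$ is a model.** Now $k=k_0$, and (9) reads $W<\frac54\cdot\frac12 11^\delta$.

The Hilbert symbol $(-1,\Delta)$ is nontrivial at exactly one real place, hence also at some finite place $\mathfrak p$. This place ramifies in $\ell$, and $-1$ is not a square there. If $\mathfrak p=(2)$, then $N_{\mathfrak p}\ge16$. Otherwise $q_{\mathfrak p}\equiv3\pmod4$, and since 3 and 7 are inert in $k_0$, either $N_{\mathfrak p}=11$ or $N_{\mathfrak p}\ge19$. The bound on $W$ forces $N_{\mathfrak p}=11$.

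By (6), a bad place or a second ramified place would contribute a further factor of at least $\frac43>\frac54$. So every finite place is good, which implies that $B$ splits, and only $\mathfrak p$ ramifies.

Up to squares, $\Delta$ is therefore a generator of $\mathfrak p$ of norm $-11$. The units of norm 1 in $k_0$ are squares up to sign. After a Galois conjugation we thus have $\Delta=\pm(3-2\sqrt5)$. The plus sign gives an extension unramified at 2. The minus sign does not, because $k_0(\sqrt{-1})/k_0$ ramifies at 2. So $\Gamma_P$ is a model.

### 6.3. Triality

We show that *every trialitarian $\Gamma_P$ has volume greater than $V_0$*, allowing $k=\mathbb Q$ as well.

Here $Z$ is the kernel of the norm $R_{\ell/k}\mu_2\to\mu_2$. So $\Gamma_P/\Lambda_P$ embeds in
$$H^1(k,Z)=\ker\left(\ell^\times/\ell^{\times2}\to k^\times/k^{\times2}\right).$$
As before, its image is totally positive. We count the possible parities of the valuations above a finite place $v$.

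* If $P_v$ is hyperspecial, all these valuations are even, by (H).
* If $v$ is totally ramified, the norm condition makes the valuation even.
* If $\ell\otimes k_v=k_v\times\ell'$ with $\ell'/k_v$ ramified, the norm condition makes the two parities equal. When $v$ is good, $G$ is locally $\mathrm{Spin}(f)$ and the first coordinate is the multiplier, so both are even by (L). When $v$ is bad, there are at most two possibilities, and $e_v>2$ by (3).
* At a bad unramified place there are at most four possibilities, and $e_v>4$ by (3).

Lemma 4 now gives $[\Gamma_P:\Lambda_P]\le2g_\ell\prod e_v$. Since $N=D_\ell/D^3$, formula (2) yields
$$\operatorname{vol}\Gamma_P\ge s_7\,(DD_\ell)^{7/2}C_4^{\,d}/(2g_\ell).$$

Suppose this is at most $V_0$. We have $2T_4E_0<2.5\cdot19730<22^{7/2}$ and $C_4^{-1}<410^{7/2}$. Also $D\ge5^{d-1}$ by §2.4. Hence
$$D_\ell<22\cdot82^{d-1}g_\ell^{2/7}<\tfrac13\,4.5^{3d}g_\ell^{2/7}.$$
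Lemma 5 and (4) give $3dg_\ell<6$, so $d=g_\ell=1$. Then $\ell$ is a cubic field with $D_\ell<22$, which is impossible. This completes the proof of Theorem 1. ∎

## 7. Compact orbifolds over $\mathbb Q$

By (1) and §6.3, the remaining compact competitors have $G=\mathrm{Spin}(h)$ over an indefinite quaternion division algebra $B/\mathbb Q$. The construction of lattices from skew-hermitian forms is classical; see [LM].

Let $B$ ramify at $p$. Frobenius then reverses the local Dynkin diagram [T2, §4.3]. Deleting one orbit shows that the reductive quotient $M$ of a maximal parahoric is isogenous to
$$R_{\mathbb F_{p^2}/\mathbb F_p}\mathrm{SO}_a\times\mathrm U_{r-a},\qquad 0\le a\le r.$$
Here $a$ is even if $p\nmid N$ and odd if $p\mid N$. All odd values, respectively all even values $a\ge4$, occur. The value $a=0$ requires $\chi(p)=(-1)^r$.

Put $b=r(r-1)/2$. Since $\dim M=a(a-1)+(r-a)^2$, formula (2) becomes

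$$e_p=p^{c_p}\frac{p^{\dim M}}{|M(\mathbb F_p)|},\qquad c_p=\begin{cases}b+\frac12a(2r+1-2a)&p\nmid N,\\ b+\frac12(a-1)(2r-1-2a)&p\mid N.\end{cases}\tag{10}$$

The fraction is at least $(1+p^{-1})^{-1}(1+p^{-2})^{-1}>1-1/p$, and it exceeds 1 when $a=r$. Moreover $c_p\ge b$ unless $p\mid N$ and $a=r$, in which case $c_p=(r-1)^2/2$. So for every parahoric:

* (i) $e_p>p^{(r-1)^2/2}$;
* (ii) $e_p>(1-1/p)\,p^{b}$ if $r$ is even or $p\nmid N$;
* (iii) $e_p>p^{r^2/2}$ if $\chi(p)=-(-1)^r$.

For (iii), note that $a\ne0$. Either $a=r$ and $c_p=r^2/2$, or $2\le a<r$ and $c_p\ge b+\frac32(r-1)\ge r^2/2+1$.

We also need the size of $T_r$. From $T_3\approx55.12$ and

$$\frac{T_{r+1}}{T_r}=\frac{11\sqrt5}{4\pi}\Big(\frac5{2\pi}\Big)^{2r}(2r)!\tag{11}$$

we get $T_4\approx1.973\cdot10^4$, $T_5\approx2.50\cdot10^8$, $T_6\approx1.811\cdot10^{14}$ and $T_7\approx1.095\cdot10^{22}$.

### 7.1. Proof of Theorem 3(b)

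Let $B=(-1,3)_{\mathbb Q}$, with $\mathbf i^2=-1$ and $\mathbf j^2=3$. It ramifies exactly at 2 and 3. Take
$$h=\langle\mathbf j,\mathbf i,\dots,\mathbf i\rangle,\qquad\Delta=(-1)^{r-1}3.$$
Over $\mathbb R$, the form $\langle u\rangle$ corresponds to a binary quadratic form of determinant $-u^2$. This form is definite for $u=\mathbf i$ and indefinite for $u=\mathbf j$. So $G(\mathbb R)=\mathrm{Spin}(n,1)$, and by (1) the resulting orbifolds are compact.

For $p\ge5$ the form $h$ is unimodular, and we take $P_p$ hyperspecial and put $c_p=0$. At 2 and 3 we choose as follows.

* If $r$ is odd, then $N=12$. Take $a=r$ at both primes, so that $c_2=c_3=(r-1)^2/2$.
* If $r$ is even, then $N=3$. Take $a=r$ at 2 and $a=1$ at 3, so that $c_2=r^2/2$ and $c_3=b$.

The order formulas give $e_p\le p^{c_p}(1-p^{-r})^{-1}\prod_{i\ge1}(1-p^{-2i})^{-1}$ at every prime. For $r\ge7$ we have $1.83\,\zeta(r)<2$, and so in both cases
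$$\frac{\operatorname{vol}\Lambda_P}{2s_nC_r}<2N^\delta2^{c_2}3^{c_3}\le Q_r:=2\cdot12^\delta\,6^{(r-1)^2/2}.$$

Thus $\operatorname{vol}\Lambda_P/V_0<2Q_r/T_r$. Now $Q_7<2.11\cdot10^{21}<T_7/5$. For $r\ge7$, the ratio $Q_{r+1}/Q_r=12\cdot6^{\delta}$ is smaller than (11). Hence $\operatorname{vol}\Lambda_P<\frac25V_0$ for all $r\ge7$. ∎

### 7.2. Proof of Theorem 3(a)

By (5) and (8), it suffices to show $W>\frac58T_r$. For $r=3,4,5,6$ these thresholds are less than
$$35,\qquad1.3\cdot10^4,\qquad1.6\cdot10^8,\qquad1.14\cdot10^{14}.$$

The algebra $B$ ramifies at two or more primes; choose two, $p<p'$. By (6),
$$W\ge\nu\,e_pe_{p'}/16,\qquad\nu=\prod_v\nu_v.$$
If $N>1$, then $\nu\ge\frac12\min(N,8)^\delta$. This is clear for one ramified prime, and two ramified primes already give $\nu\ge12^\delta/4$.

For odd $r$ the field $\ell$ is real, so $N=1$, $N=5$ or $N\ge8$. For even $r$ it is imaginary, so $N=3$, $N=4$ or $N\ge7$. We obtain the following bounds.

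| $r$ | case | uses | lower bound for $W$ |
|---|---|---|---|
| 3 | $N=1$ | (iii) | $6^{9/2}/16>198$ |
| 3 | $N\ge5$ | (i) | $5^{5/2}6^2/32>62$ |
| 4 | all | (ii) | $3^{7/2}6^6/96>2\cdot10^4$ |
| 5 | $N=1$ | (iii) | $6^{25/2}/16>3\cdot10^8$ |
| 5 | $N=5$ | (ii), and (i) at the prime 5 | $5^{9/2}6^{10}/96>8\cdot10^8$ |
| 5 | $N\ge8$ | (i) | $8^{9/2}6^8/32>6\cdot10^8$ |
| 6 | $N\ge7$ | (ii) | $7^{11/2}6^{15}/96>2\cdot10^{14}$ |
| 6 | $p'\ge5$ | (ii) | $3^{11/2}10^{15}/96>4\cdot10^{15}$ |
| 6 | $N=4$, $p'=3$ | (ii) at 2, (iii) at 3 | $2^{20}3^{18}>4\cdot10^{14}$ |

There remains the case $r=6$, $N=3$, $(p,p')=(2,3)$. As $r$ is even, $Z=R_{\ell/\mathbb Q}\mu_2$, and its quotient map to $\mu_2$ is the norm. So multipliers are norms from $\ell$, and they have even valuation at the inert prime 2. We may therefore take $i_2=2$ in Proposition 6 and in (5). Using (iii) at 2 and (ii) at 3, we get
$$W>\frac{2^{18}}2\cdot\frac{3^{11/2}\cdot2\cdot3^{14}}4>1.3\cdot10^{14}.$$
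Every case exceeds its threshold. ∎

### 7.3. Compact versus non-compact

Let $V_c$ be the smallest volume of a compact orbifold. For $r\le6$ we have $V_c=V_0$, and (8) gives $V_c/V_1>T_r/(0.82\cdot4^\delta)>2$. For $r\ge7$, bound (i) and §7.1 give
$$\tfrac1{16}\,6^{(r-1)^2/2}\le\frac{V_c}{2s_nC_r}<2\cdot12^\delta\,6^{(r-1)^2/2}.$$

Hence $V_c>2V_1$ for every odd $n\ge5$, and $V_c/V_1=6^{r^2/2+O(r)}$. The factor 2 also covers non-orientable compact quotients, by passing to the orientation cover. So the non-compact minimum is smaller than every compact volume, and the ratio grows super-exponentially, as [BE, Theorem 3] asserts for odd $n$.
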